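# Singularities of the Early Universe with Non-BPS D9-branes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study dilaton gravity coupled to non-BPS D9-branes, described by boundary string field theory. The brane tension violates the strong energy condition. We show that a weighted energy condition nevertheless holds in the frames $g_s^{-2\epsilon}g_{\mu\nu}$ with $0<\epsilon\le 1/6$, for an inhomogeneous, non-commuting tachyon matrix together with a string gas and all type IIA fluxes. This gives singularity theorems without any symmetry, including a bound on the age of the universe which is attained at $\epsilon=1/6$. For the flat isotropic universe we prove that every solution has a curvature singularity. Outside a closed set of initial data of measure zero, it has the weakly coupled form $a\propto|t|^{1/3}$, $g_s\propto|t|$. When the gas is absent or has constant energy, exactly two exceptional types of singularity are possible.

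## 1 Introduction

Non-BPS D9-branes fill the whole spacetime of type IIA string theory. They carry a tachyon, whose rolling produces pressureless matter [1, 2]. Hotta found that they are stabilized near the Hagedorn temperature [3], and proposed a scenario in which they are present in the hot early universe and decay as it cools [4].

In Ref. [4] this scenario was examined for a flat Robertson-Walker metric in two limits. One is an open string gas with the brane tension neglected. The other is a rolling tachyon proportional to the unit matrix at zero temperature, which was treated numerically. In dilaton gravity, the numerical solutions on the branch without an initial singularity ended with either a divergent or a vanishing scale factor. It was left open whether a special initial condition avoids the singularity. General space-dependent matrices, intermediate temperatures and a dilaton potential were also left for future work.

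The usual cosmological singularity theorems do not answer these questions, because the tension violates the strong energy condition. Buchel and Walcher proved a singularity theorem for the homogeneous decay of lower-dimensional branes [5]. Their argument does not cover the D9-brane, and they posed inhomogeneous decay as a further problem. Singularity theorems based on the Bakry-Émery tensor have been developed in Refs. [6–9]. Their application to string-frame dilaton gravity [7] assumes a bound on the dilaton throughout spacetime and contains no branes.

More is known when the tachyon is frozen. The tension is then an exponential dilaton potential, and the flat solution is that of Dudas and Mourad [10]. Its dilaton must emerge from weak coupling, which is called the climbing phenomenon [11]. Mourad and Sagnotti have recently classified such cosmologies with maximally symmetric curved slices, using exact solutions, asymptotics and numerical tests [12]. Homogeneous Dirac-Born-Infeld tachyons coupled to the dilaton were studied in Ref. [13].

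We go beyond these works in two directions. First, we prove singularity theorems for spacetime-filling branes with no symmetry and no assumed bound on the dilaton. The focusing argument is that of Refs. [6, 7, 9]. The new ingredient is a range of frames in which the non-Abelian tachyon and all the other sources obey the required energy condition. Secondly, we determine the singularity of the flat isotropic universe with the tension, the matrix tachyon and the gas present together. The mere existence of this singularity is a graceful-exit obstruction of the kind found in Ref. [14]. Our result fixes its form and extends the climbing phenomenon to almost all solutions with a dynamical tachyon.

The model is defined in §2. We treat general spacetimes in §3 and the flat isotropic universe in §4. Conclusions and limitations are given in §5, and the Dirac-Born-Infeld action is considered in the appendix.

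## 2 Action

We work in the string frame, with signature $(-+\cdots+)$ and $g_s=e^\phi$:

$$S=\int d^{10}x\sqrt{-g}\left[\frac{e^{-2\phi}}{2\kappa^2}\left(R+4(\nabla\phi)^2\right)+\mathcal L\right].\tag{2.1}$$

Let $T_{\mu\nu}$ be the energy-momentum tensor of $\mathcal L$, and let $\sigma=\partial\mathcal L/\partial\phi$. The metric and dilaton equations are equivalent to

$$R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi=\kappa^2e^{2\phi}\left(T_{\mu\nu}+\tfrac12\sigma g_{\mu\nu}\right),\tag{2.2}$$

$$\Box\phi-2(\nabla\phi)^2=-\kappa^2e^{2\phi}\left(\tfrac12T^\mu{}_\mu+2\sigma\right).\tag{2.3}$$

For $N$ branes we take the matrix version, adopted in Ref. [4], of the boundary string field theory (BSFT) action [15]:

$$\mathcal L_T=-\mu_0e^{-\phi}\,\mathrm{Tr}\,V\mathcal F(Z),\qquad V=e^{-\alpha\mathbf T^2},\qquad Z=\lambda\nabla_\mu\mathbf T\nabla^\mu\mathbf T,\tag{2.4}$$

$$\mathcal F(z)=\frac{\sqrt\pi\,\Gamma(z+1)}{\Gamma(z+\frac12)} .$$

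Here $\mathbf T$ is a Hermitian $N\times N$ matrix, and $\mu_0,\alpha,\lambda$ are positive constants. We consider smooth solutions on the physical branch, where all eigenvalues of $Z$ exceed $-1$.

The following sources may be added.

1. A perfect fluid with $\rho\ge0$, $\rho+p\ge0$ and $\sigma=0$. It represents the string gas at any temperature and may exchange energy with the tachyon.
2. Field strengths $\omega$ of degree $q$, with $\mathcal L=-\frac12e^{-k\phi}|\omega|^2$. We allow Ramond-Ramond fields ($k=0$, $0\le q\le10$, including the Romans mass), the NS three-form ($k=2$) and Yang-Mills fields ($q=2$, $k=1,2$). Topological terms contribute to neither $T_{\mu\nu}$ nor $\sigma$.
3. A dilaton potential, $\mathcal L=-U(\phi)$, with $U\ge0$ and $U+U'\ge0$.

We need some properties of $\mathcal F$. Expanding $(1-y)^{-1/2}$ in $\mathcal F(z)=z\int_0^1y^{z-1}(1-y)^{-1/2}dy$ and continuing to $z>-1$ gives

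$$\mathcal F(z)=1+\sum_{j\ge1}\frac{b_jz}{z+j},\qquad b_j=4^{-j}\binom{2j}{j}.\tag{2.5}$$

At fixed $V$ we therefore have $\delta\,\mathrm{Tr}\,V\mathcal F(Z)=\mathrm{Tr}\,G\,\delta Z$, where

$$G=\sum_{j\ge1}jb_j\,(Z+j)^{-1}V(Z+j)^{-1},\qquad \mathrm{Tr}\,GZ=\mathrm{Tr}\,VZ\mathcal F'(Z).\tag{2.6}$$

The matrix $G$ is positive definite even if $V$ and $Z$ do not commute.

The function $D=\mathcal F-2z\mathcal F'$ is positive for all $z>-1$. For $z>0$ this follows from $\mathcal F>0$ and

$$\frac{\mathcal F'}{\mathcal F}=\frac12\sum_{j\ge0}\frac1{(z+j+\frac12)(z+j+1)}<\frac12\sum_{j\ge0}\frac1{(z+j)(z+j+1)}=\frac1{2z}.$$

For $-1<z\le0$, put $r_j=-z/(j+z)$ and $\chi=1-\mathcal F=\sum b_jr_j\ge0$. Then $D=1+\chi+2\sum b_jr_j^2$. Since $r_j\le r_1/j$, $b_1=1/2$ and $\sum b_j/j=\mathcal F'(0)=2\ln2<\sqrt2$, we have $r_1/2\le\chi\le\sqrt2\,r_1$. Hence

$$1+\chi+\tfrac12\chi^2\le D\le1+\chi+4\chi^2\qquad(-1<z\le0).\tag{2.7}$$

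In particular $D\ge1$, $|\mathcal F|\le D$ and $\mathcal F^2\le2D$ on this interval.

## 3 Inhomogeneous Case

### 3.1 Energy Condition

For $0<\epsilon<1/4$, define

$$\hat g_{\mu\nu}=e^{-2\epsilon\phi}g_{\mu\nu},\qquad f=(2-8\epsilon)\phi,\qquad d_\epsilon=1+\frac1{\epsilon(1-2\epsilon)}>9 .\tag{3.1}$$

The endpoints $\epsilon=0$ and $\epsilon=1/4$ correspond to the string and Einstein frames. At $\epsilon=1/10$ the D9-brane tension is independent of the dilaton. We consider the Bakry-Émery tensor

$$\mathcal R_{\mu\nu}=\hat R_{\mu\nu}+\hat\nabla_\mu\hat\nabla_\nu f-\frac{\partial_\mu f\,\partial_\nu f}{d_\epsilon-9}.\tag{3.2}$$

Writing $\phi_\mu=\partial_\mu\phi$, the conformal transformation formulas give

$$\hat R_{\mu\nu}=R_{\mu\nu}+8\epsilon\nabla_\mu\nabla_\nu\phi+8\epsilon^2\phi_\mu\phi_\nu+\left(\epsilon\Box\phi-8\epsilon^2(\nabla\phi)^2\right)g_{\mu\nu},$$

$$\hat\nabla_\mu\hat\nabla_\nu f=(2-8\epsilon)\left(\nabla_\mu\nabla_\nu\phi+2\epsilon\phi_\mu\phi_\nu-\epsilon(\nabla\phi)^2g_{\mu\nu}\right).$$

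In their sum the coefficient of $\phi_\mu\phi_\nu$ is $4\epsilon(1-2\epsilon)$, and the last term of (3.2) cancels it. Thus

$$\mathcal R_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi+\epsilon\left(\Box\phi-2(\nabla\phi)^2\right)g_{\mu\nu}.\tag{3.3}$$

Combinations of the Einstein and dilaton equations play a similar role in no-go theorems for de Sitter compactifications [16]. For any $X$ with $g(X,X)=-1$, equations (2.2) and (2.3) give

$$\mathcal R(X,X)=\kappa^2e^{2\phi}Q,\qquad Q=T(X,X)+\tfrac\epsilon2T^\mu{}_\mu-\left(\tfrac12-2\epsilon\right)\sigma .\tag{3.4}$$

Since $Q$ is additive, we can examine the sources separately.

For the tachyon, (2.6) gives

$$T_{\mu\nu}=\mu_0e^{-\phi}\left[\lambda\,\mathrm{Tr}\,G\{\nabla_\mu\mathbf T,\nabla_\nu\mathbf T\}-g_{\mu\nu}\mathrm{Tr}\,V\mathcal F\right],\qquad\sigma=\mu_0e^{-\phi}\,\mathrm{Tr}\,V\mathcal F .$$

Complete $X$ to an orthonormal frame and write $Z=Z_\perp-Z_0$. The matrices $Z_0=\lambda(\nabla_X\mathbf T)^2$ and $Z_\perp=\lambda\sum_i(\nabla_i\mathbf T)^2$ are positive semidefinite, and

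$$Q=\mu_0e^{-\phi}\left[\mathrm{Tr}\,G(2Z_0+\epsilon Z)+\left(\tfrac12-3\epsilon\right)\mathrm{Tr}\,V\mathcal F\right].$$

The last trace has no definite sign. However, substituting $\mathrm{Tr}\,V\mathcal F=\mathrm{Tr}\,VD+2\,\mathrm{Tr}\,GZ$, we obtain

$$Q=\mu_0e^{-\phi}\left[(1+5\epsilon)\,\mathrm{Tr}\,GZ_0+(1-5\epsilon)\,\mathrm{Tr}\,GZ_\perp+\left(\tfrac12-3\epsilon\right)\mathrm{Tr}\,VD(Z)\right].\tag{3.5}$$

Each trace now involves a product of two positive semidefinite matrices. Hence $Q\ge0$ for $\epsilon\le1/6$.

For the fluid, with velocity $u$, and for the potential, we find respectively

$$Q=(\rho+p)\left[(u\cdot X)^2-1+\tfrac92\epsilon\right]+(1-5\epsilon)\rho ,\tag{3.6}$$

$$Q=\left(\tfrac12-3\epsilon\right)U+\left(\tfrac12-2\epsilon\right)(U+U').\tag{3.7}$$

For a field strength, split $|\omega|^2=|\omega_m|^2-|\omega_e|^2$ into magnetic and electric parts relative to $X$. Using $T^\mu{}_\mu=(q-5)e^{-k\phi}|\omega|^2$ and $\sigma=\frac k2e^{-k\phi}|\omega|^2$, we find

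$$Q=\tfrac12e^{-k\phi}\left[(1+\gamma)|\omega_m|^2+(1-\gamma)|\omega_e|^2\right],\qquad\gamma=\epsilon(q-5+2k)-\tfrac k2 .\tag{3.8}$$

All the fields listed in §2 have $|\gamma|\le1$ when $\epsilon\le1/6$. We conclude that

$$\mathcal R(X,X)\ge0\quad\text{for every causal }X,\qquad0<\epsilon\le\tfrac16 ,\tag{3.9}$$

where the null case follows by continuity.

### 3.2 Singularity Theorems

Let the spacetime be globally hyperbolic, which is a frame-independent condition, and fix $0<\epsilon\le1/6$. We use two standard facts [17]. Any point off a smooth spacelike Cauchy surface is joined to it by a longest timelike geodesic, which is normal to the surface and has no focal point in its interior. If a Cauchy surface is compact, there is an inextendible causal geodesic without conjugate points.

Take a twist-free congruence of causal $\hat g$-geodesics with affine parameter $\tau$ and expansion $\hat K$. Let $J$ be $e^{-f}$ times its transverse volume element, and put $\Theta=J'/J=\hat K-f'$. The Raychaudhuri equation and the Cauchy-Schwarz inequality give

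$$\Theta'\le-\frac{\hat K^2}9-\frac{f'^2}{d_\epsilon-9}-\mathcal R(\partial_\tau,\partial_\tau)\le-\frac{\Theta^2}{d_\epsilon}-\mathcal R(\partial_\tau,\partial_\tau).\tag{3.10}$$

By (3.9), $J^{1/d_\epsilon}$ is concave. As long as there is no focal point,

$$\left(\frac{J(\tau)}{J(0)}\right)^{1/d_\epsilon}\le1+\frac{\Theta(0)\,\tau}{d_\epsilon}.\tag{3.11}$$

Towards the future, the weighted volume element thus grows at most like $\tau^{10}$ at $\epsilon=1/6$.

Now let $\Sigma$ be a smooth spacelike Cauchy surface, with future unit normal $n$ and mean curvature $K$ in the string frame. Suppose that its normal congruence satisfies

$$\Theta(0)=e^{\epsilon\phi}\left[K-(2+\epsilon)\,n^\mu\partial_\mu\phi\right]\ge\Theta_0>0\quad\text{on }\Sigma .\tag{3.12}$$

By (3.11), no past-directed normal geodesic can be free of focal points beyond proper time $d_\epsilon/\Theta_0$. The first standard fact gives our first result.

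*Under the initial condition (3.12), every past-directed timelike curve from $\Sigma$ satisfies*

$$\int g_s^{-\epsilon}\,d\ell\le\frac{d_\epsilon}{\Theta_0},\tag{3.13}$$

*where $\ell$ is string-frame proper time. In particular, all timelike geodesics of $\hat g$ are past incomplete.*

This has a direct string-frame consequence. Suppose that $\Sigma$ is compact and $K-2n^\mu\partial_\mu\phi\ge\theta_0>0$. For small $\epsilon$, (3.12) then holds with $\Theta_0=\theta_0(1+O(\epsilon))$. On a past-directed curve of length $L$, (3.13) gives $\max g_s\ge(\Theta_0L/d_\epsilon)^{1/\epsilon}$. For large $L$ we choose $\epsilon=e/(\theta_0L)$ and obtain

$$\max g_s\ge c\,\exp(\theta_0L/e),\tag{3.14}$$

with $c>0$ depending only on the data on $\Sigma$. An arbitrarily long string-frame past is therefore incompatible with weak coupling.

For a hot closed universe no initial condition is needed. Suppose that $\Sigma$ is compact and that the gas has $\rho+p>0$ everywhere. Then (3.9) is strict, by (3.6) for timelike vectors and by $T(X,X)\ge(\rho+p)(u\cdot X)^2$ for null vectors.

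Assume that the geodesic without conjugate points is complete, and take the congruence emanating from its point $\tau=-L$, with $L>1$. The function $J^{1/d_\epsilon}$ is positive and concave on $(-L,\infty)$, so $0\le\Theta\le d_\epsilon/(\tau+L)$. Integrating (3.10), we get

$$0<\int_{-1}^1\mathcal R(\partial_\tau,\partial_\tau)\,d\tau\le\Theta(-1)-\Theta(1)\le\frac{d_\epsilon}{L-1}.$$

This is false for large $L$, which proves the second result.

*Every solution with a compact Cauchy surface and a gas with $\rho+p>0$ is causally geodesically incomplete with respect to $\hat g$, for each $0<\epsilon\le1/6$.*

Finally we show that the value $1/6$ is optimal for (3.13). Set $\mathbf T=0$ and omit the other sources. There is a scaling solution, of the known type in which tension and curvature balance (see Ref. [12]):

$$ds^2=-dt^2+\tfrac12t^2\,dH_9^2,\qquad g_s=\frac8{N\mu_0\kappa^2t^2}.\tag{3.15}$$

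Here $dH_9^2$ is a compact hyperbolic metric of curvature $-1$. Both sides of (2.2) equal $-4g_{\mu\nu}/t^2$, and both sides of (2.3) equal $24/t^2$.

A slice of constant $t$ has $\Theta_0=g_s^\epsilon(13+2\epsilon)/t$. A comoving curve reaching back to $t=0$ has $\hat g$-length $g_s^{-\epsilon}t/(1+2\epsilon)$. Therefore

$$\Theta_0\int g_s^{-\epsilon}d\ell-d_\epsilon=\frac{(6\epsilon-1)(1-4\epsilon)}{\epsilon(1-4\epsilon^2)}.\tag{3.16}$$

*The bound $10/\Theta_0$ at $\epsilon=1/6$ is attained, and (3.13) is false for every $1/6<\epsilon<1/4$.*

## 4 Homogeneous and Isotropic Case

We now take $ds^2=-dt^2+a^2d\mathbf x^2$, with $H=\dot a/a$, and keep only the dilaton, the matrix $\mathbf T(t)$ and the gas. An adiabatic gas is described by its comoving energy $E_g(a,\mathbf T)\ge0$ at fixed entropy. Its pressure times $a^9$ is $P_g=-\frac19a\,\partial_aE_g$. Introduce

$$Y=a^9e^{-2\phi},\qquad\beta=3\ln a,\qquad M=\mu_0a^9e^{-\phi}=\mu_0Y^{1/2}e^{3\beta/2},\qquad\xi=\sqrt\lambda\,\dot{\mathbf T}.$$

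The physical branch is $\|\xi\|<1$. The reduced Lagrangian is

$$L=\frac1{2\kappa^2}\left(Y\dot\beta^2-\frac{\dot Y^2}Y\right)-M\,\mathrm{Tr}\,V\mathcal F(-\xi^2)-E_g .\tag{4.1}$$

We put $A=\dot Y$, $B=Y\dot\beta$, $\Pi=\partial L/\partial\xi$ and

$$E_T=M\,\mathrm{Tr}\,VD,\qquad P_T=-M\,\mathrm{Tr}\,V\mathcal F,\qquad E=E_T+E_g .$$

The Hamiltonian constraint and the equations of motion are

$$A^2-B^2=2\kappa^2YE,\tag{4.2}$$

$$\dot A=\kappa^2\left(E-\tfrac12P_T\right),\qquad\dot B=\kappa^2\left(\tfrac32P_T+3P_g\right),\tag{4.3}$$

$$\sqrt\lambda\,\dot\Pi=-M\,\partial_{\mathbf T}\mathrm{Tr}\,V\mathcal F-\partial_{\mathbf T}E_g .\tag{4.4}$$

By (2.5), $-\mathcal F(-\xi^2)$ is, up to constants in each term, a positive combination of the resolvents $W=(\sqrt j\pm\xi)^{-1}$. The second variation of $\mathrm{Tr}\,VW$ is $2\,\mathrm{Tr}\,VW\delta\xi\,W\delta\xi\,W>0$. Thus $L$ has a positive definite Hessian in $\xi$, and it diverges as $\|\xi\|\to1$. The map $\xi\mapsto\Pi$ is therefore an analytic diffeomorphism onto all Hermitian matrices, and

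$$E_T=\max_{\|\xi\|<1}\left[\mathrm{Tr}\,\Pi\xi+M\,\mathrm{Tr}\,V\mathcal F(-\xi^2)\right].\tag{4.5}$$

Let $\|\Pi\|_1$ be the trace norm. From (2.7) and (4.5),

$$|P_T|\le E_T,\qquad E_T+P_T=\mathrm{Tr}\,\Pi\xi\le\|\Pi\|_1,\qquad M\,\mathrm{Tr}\,V\le E_T\le\|\Pi\|_1+NM.\tag{4.6}$$

We can also insert $\xi=r\,\mathrm{sign}\,\Pi$ in (4.5), where $\mathrm{sign}\,\Pi$ has eigenvalues $\pm1$. Since $\mathcal F(-1/2)=0$, this gives $E_T\ge\|\Pi\|_1/\sqrt2$. Taking $r$ close to $1$ shows that $E_T\to\|\Pi\|_1$ as $M\to0$. When $\mathbf T$ is bounded, (2.7) further implies

$$M\|\mathcal F\|\le C\sqrt{ME_T}\le C'E_T .\tag{4.7}$$

Below, $c$ and $C$ denote positive constants which may change from line to line.

### 4.1 Open String Gas Case

We assume that $E_g$ is smooth, and that $E_g$, $P_g$ and $\partial_{\mathbf T}E_g$ are bounded uniformly in $a$ on bounded sets of $\mathbf T$. For a gas with non-negative pressure and zero chemical potential, the first two bounds follow from the limiting Hagedorn temperature, since $E_g+P_g$ is the temperature times the entropy. The third is an assumption on the thermal force. The cases $E_g=0$ and $E_g=\text{const}$, solved in Ref. [4], are included.

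Since $E>0$, (4.2) shows that $A$ never vanishes. Reversing time if necessary, we take $A>0$. Put

$$\theta=\frac AY=9H-2\dot\phi,\qquad x=\frac BA\in(-1,1).$$

Then

$$H=\tfrac13x\theta,\qquad\dot\phi=\tfrac12(3x-1)\theta,\qquad\frac{\dot M}M=\tfrac12(3x+1)\theta .\tag{4.8}$$

From (4.2), (4.3) and (4.6),

$$\frac d{dt}\frac1\theta=1-(1-x^2)\frac{E-P_T/2}{2E},\qquad\frac{1+3x^2}4\le\frac d{dt}\frac1\theta\le1 .\tag{4.9}$$

A solution given at $t_1$ can therefore be continued into the past for a time at most $4/\theta(t_1)$. We call its past endpoint $t=0$.

Let us examine the limit $t\to0$. Since $A>0$ and $\dot A\ge\kappa^2E/2$,

$$\int_0^{t_1}E\,dt\le\frac{2A(t_1)}{\kappa^2}.\tag{4.10}$$

The speed limit $\|\xi\|<1$ shows that $\mathbf T$ has a finite limit $\mathbf T_0$. By (4.3), (4.4), (4.7) and (4.10), the quantities $A,B,\Pi$ also have finite limits $A_0,B_0,\Pi_0$. If $Y$ had a positive limit, $\beta$ would converge too and the solution could be continued. Hence $Y\to0$ and $\int_0\theta\,dt=\infty$. Equation (4.9) then yields

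$$\frac1t\le\theta\le\frac4t .\tag{4.11}$$

The endpoint is a curvature singularity. The Einstein-frame Hubble parameter is $H_E=g_s^{1/4}\theta\,(3-x)/24$, and (4.8) and (4.9) give

$$\frac d{dt}\ln\left(g_s^{1/4}\theta\right)\le-\tfrac38(2x^2-x+1)\,\theta\le-\tfrac{21}{64}\,\theta .$$

Thus $H_E\to\infty$ as $t\to0$. The Einstein-frame Kretschmann scalar is at least $144H_E^4$, so it diverges.

We next determine the form of the singularity. Since $Y\le A(t_1)t$ and $E$ is integrable, $\liminf YE=0$. The constraint gives $B_0=\pm A_0$. Moreover, the tension cancels in the combination

$$\frac d{dt}(A+B)=\kappa^2\left(\mathrm{Tr}\,\Pi\xi+E_g+3P_g\right),\tag{4.12}$$

whose right-hand side is bounded.

Suppose first that $A_0+B_0=0$. Then $A+B\le Ct$, and (4.2) and (4.11) give

$$E=\frac{\theta\,(1-x)(A+B)}{2\kappa^2}\le C.\tag{4.13}$$

By (4.6), $M$ is bounded. This excludes $x\to-1$, since (4.8) would then force $M\to\infty$. Therefore $A_0=B_0=0$. We call such solutions *exceptional*.

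The only other possibility is $A_0=B_0>0$. Then $x\to1$, so $M$ is bounded by (4.8), and $E$ is bounded by (4.6). It follows that $A$ and $B$ equal $A_0+O(t)$, and that $\dot\beta=1/t+O(1)$. Using $g_s^2=a^9/Y$, we obtain

$$a=a_0\,t^{1/3}\,(1+O(t)),\qquad g_s=g_0\,t\,(1+O(t)),\tag{4.14}$$

with positive constants $a_0,g_0$. Here $H\sim1/(3t)$, so the string-frame curvature diverges as well.

It remains to show that exceptional solutions are rare. The bounds on $\mathbf T$ and $\Pi$, and the constant in (4.13), are uniform on any compact set $\mathcal C$ of initial data. For exceptional data in $\mathcal C$ we have $d(A^2)/dY=2\dot A\le C$, so

$$A^2\le CY\quad\text{at all earlier times.}\tag{4.15}$$

Conversely, (4.15) implies $A_0=0$. By continuous dependence on the data, the exceptional set is closed.

Now use $Y$ as the time variable. The equations are Hamiltonian, with canonical pairs $(\beta,B/\kappa^2)$ and $(\mathbf T,\sqrt\lambda\,\Pi)$ and with Hamiltonian

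$$h=\frac{\sqrt{B^2+2\kappa^2YE}}{\kappa^2Y}.$$

The flow preserves $d\beta\,dB\,d\mathbf T\,d\Pi$, which is the canonical measure on universes of Ref. [18].

Take $\mathcal C$ in a slice $Y=Y_1$, and evolve its exceptional part back to a small value of $Y$. The image has bounded $\mathbf T$ and $\Pi$. It also satisfies $|B|\le C\sqrt Y$ by (4.15), and $|\beta|\le C+\ln(Y_1/Y)$ because $d\beta/d\ln Y=x$. Its measure is $O(\sqrt Y\,|\ln Y|)$, which tends to zero. Since the measure is conserved, it was zero from the start. We have proved the third result.

*Every solution reaches an Einstein-frame curvature singularity in finite string-frame time, and its comoving energy stays bounded there. Outside a closed set of initial data of measure zero, the singularity has the form (4.14), up to time reversal.*

The same proof applies within the ansatz $\mathbf T\propto\mathbf 1$, with the measure on that smaller phase space.

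Ref. [4] uses the accelerated gas solution of Tseytlin and Vafa [19], which ends with $a\propto|t|^{-1/3}$ and $g_s\propto t^{-2}$. This behavior has $M\propto1/|t|$, and hence unbounded brane energy. Once the tension is included, no solution ends in this way.

### 4.2 Rolling Tachyon Case

We now classify the exceptional solutions when $E_g=E_0\ge0$ is constant. The value $E_0=0$ describes the rolling tachyon at zero temperature. We write $F_1\asymp F_2$ if the ratio stays between two positive constants as $t\to0$.

First, $E_*=\|\Pi_0\|_1+E_0$ is positive. Otherwise (4.4) and (4.7) would give $\|\Pi\|_1\le C\int_0^tE\,dt\le CA$. Then (4.12) would give $A+B\le CtA$, so that $x\to-1$, which we have excluded. Together with (4.13), this implies

$$E\asymp1,\qquad A\asymp t,\qquad Y\asymp t^2 .$$

Consider the quantity

$$I=\frac{(3A+B)^2}{YM^{1/4}}=\frac{2\kappa^2(3+x)^2}{1-x^2}\,\frac E{M^{1/4}} .\tag{4.16}$$

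Its first form shows that $I\asymp M^{-1/4}$. Since $3\dot A+\dot B=3\kappa^2E$, we have

$$\frac{\dot I}I=\theta\left[\frac{3(1-x^2)}{3+x}-1-\frac{3x+1}8\right]=-\frac{3\theta\,(3x+1)^2}{8(3+x)} .\tag{4.17}$$

Thus $I$ has a limit in $(0,\infty]$ as $t\to0$.

Suppose that the limit is infinite. Then $M\to0$, $E\to E_*$ and $|P_T|\le C\sqrt M$. Equations (4.3) give $A\sim\kappa^2E_*t$ and $x\to0$. Hence $\theta\sim2/t$, and (4.8) gives $M=t^{1+o(1)}$. It follows that $|\dot\beta|=|B|/Y\le t^{-1/2+o(1)}$ is integrable, and

$$a\to a_0>0,\qquad g_s\sim\left(\frac{2a_0^9}{\kappa^2E_*}\right)^{1/2}\frac1t .\tag{4.18}$$

Although $a$ stays finite, the string-frame curvature diverges whenever $\Pi_0\ne0$, and hence always for $E_0=0$. Indeed, we then have $E_T\asymp1$, and the upper bound in (2.7) gives $\|\chi\|\ge cM^{-1/2}$. Therefore $P_T=M\,\mathrm{Tr}\,V(\chi-1)\ge c\sqrt M$. Since $M\asymp t$, we obtain $H=B/(3Y)\ge c\,t^{-1/2}$.

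Suppose instead that the limit is finite. Then $M\asymp1$, and (4.17) shows that $(3x+1)^2$ is integrable in $s=\ln Y$. By (4.2) and (4.3), $dx/ds$ is bounded, so $x\to-1/3$. Hence $E/M^{1/4}$ converges.

The limit points of $M$ form an interval on which the analytic function $M\mapsto E(\Pi_0,M,\mathbf T_0)/M^{1/4}$ is constant. This function is unbounded at large $M$, so the interval is a single point. Consequently $M$, $E$, $P_T$ and $Y/t^2$ all converge. Using $g_s=M/(\mu_0Y)$ and $a^9=Yg_s^2$, we find

$$a\sim a_0\,t^{-2/9},\qquad g_s\sim g_0\,t^{-2},\qquad\frac{P_T}E\to-\frac14 .\tag{4.19}$$

The last limit follows from (4.3) and $B/A\to-1/3$. Here $H\sim-2/(9t)$.

Both types occur already for $E_0=0$ and $\mathbf T=T\mathbf 1$. In that case put $\eta=1/\theta$, $w(\xi)=-\mathcal F/D$ and $y(\xi)=2\xi\mathcal F'(-\xi^2)$. The constraint determines $g_s$, and the remaining equations are

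$$\frac{dx}{ds}=\frac{1-x^2}4\left[(3+x)w-2x\right],\qquad\frac{d\eta}{ds}=\eta\left[1-\frac{(1-x^2)(2-w)}4\right],$$

$$\frac{dT}{ds}=\frac{\eta\xi}{\sqrt\lambda},\qquad\frac{d\xi}{ds}=\frac1{y'}\left[\frac{2\alpha\eta TD}{\sqrt\lambda}-\frac{3x+1}2\,y\right].\tag{4.20}$$

At $\xi=1$, $\mathcal F$ has a simple pole, while $D$ and $y$ have double poles. The system therefore extends analytically through $\xi=1$, with $w(1)=0$ and $y/y'\sim(1-\xi)/2$.

We use the unstable manifold theorem [20]. A fixed point has a local invariant manifold tangent to the generalized eigenspaces whose eigenvalues have positive real part. Orbits on it approach the fixed point as $s\to-\infty$.

At $(x,\eta,T,\xi)=(0,0,T_0,1)$ the eigenvalues are $-\frac12,\frac12,0,\frac14$, and the unstable manifold is a graph over $(\eta,1-\xi)$. Its part with $\eta>0$ and $\xi<1$ consists of physical solutions with $x\to0$. They are of type (4.18).

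Since $w(0)=-1$ and $w(1/\sqrt2)=0$, there is a $\xi_*$ with $w(\xi_*)=-1/4$. At the fixed point $(-\frac13,0,T_0,\xi_*)$, the linearized equation for $\eta$ is $d\eta/ds=\eta/2$. The unstable manifold therefore contains points with $\eta>0$. These give solutions of type (4.19), and complete the fourth result.

*For constant $E_g\ge0$, every singularity has one of the forms (4.14), (4.18) and (4.19). For the rolling tachyon without gas, all three occur, and the string-frame curvature diverges in each.*

## 5 Conclusion and Discussion

We have shown that the singularity found numerically in Ref. [4] cannot be removed by any choice of initial condition. Of the two endings reported there, only contraction is generic. At zero temperature, a divergent scale factor requires data in a nowhere dense set of measure zero, and its exponent is then $-2/9$. For generic data on this branch, a stage of rapid expansion is a transient followed by collapse at weak coupling.

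The results of §3 show that inhomogeneity, non-commuting tachyons, fluxes and thermal effects do not remove the obstruction in the frames $\hat g$. A non-negative dilaton potential can evade it only if $e^\phi U$ decreases somewhere. Since $U\propto e^{-\phi}$ and constant $U$ are allowed, the theorems also cover the leading tadpole potentials of the ten-dimensional non-supersymmetric strings considered in Refs. [10–12].

These results have three limitations. They concern the classical action (2.1), whose $\alpha'$ corrections become important at large curvature. The matrix ordering in (2.4) is that of Ref. [4] and has not been derived from string theory for non-commuting fields. Finally, without symmetry we have proved incompleteness of $\hat g$ and the string-frame bound (3.14), but not the divergence of a curvature invariant.

## Appendix A Dirac-Born-Infeld Case

For a single brane, replace $\mathcal F$ by $\sqrt{1+z}$ and let $V(T)$ be any smooth positive function. Then

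$$G=\frac V{2\sqrt{1+z}}>0,\qquad D=\frac1{\sqrt{1+z}}>0 .$$

The identity (3.5) is unchanged, so all the incompleteness results and bounds of §3 hold. The Wess-Zumino coupling does not affect $T_{\mu\nu}$ or $\sigma$, and the Ramond-Ramond ten-form is covered by (3.8). This gives singularity theorems, in the frames $\hat g$ and including inhomogeneous decay, for the spacetime-filling case left open in Ref. [5].

## References

[1] A. Sen, hep-th/0203265.

[2] S. Sugimoto and S. Terashima, hep-th/0205085; J. A. Minahan, hep-th/0205098.

[3] K. Hotta, hep-th/0403078.

[4] K. Hotta, "Non-BPS D9-branes in the Early Universe," hep-th/0601133.

[5] A. Buchel and J. Walcher, "Comments on Supergravity Description of S-branes," hep-th/0305055.

[6] J. S. Case, arXiv:0712.1321.

[7] E. Woolgar, arXiv:1302.1893.

[8] G. J. Galloway and E. Woolgar, arXiv:1312.3410.

[9] E. Woolgar and W. Wylie, arXiv:1509.05734.

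[10] E. Dudas and J. Mourad, hep-th/0004165.

[11] E. Dudas, N. Kitazawa and A. Sagnotti, arXiv:1009.0874; J. G. Russo, hep-th/0403010.

[12] J. Mourad and A. Sagnotti, "On Cosmologies and Vacua Driven by Tension and Curvatures," arXiv:2606.04542.

[13] C. Kim, H. B. Kim, Y. Kim and O-K. Kwon, hep-th/0301142.

[14] R. Brustein and G. Veneziano, hep-th/9403060; N. Kaloper, R. Madden and K. A. Olive, hep-th/9506027.

[15] D. Kutasov, M. Mariño and G. Moore, hep-th/0010108.

[16] J. Maldacena and C. Núñez, hep-th/0007018; I. Basile and S. Lanza, arXiv:2007.13757.

[17] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983), Chs. 10 and 14; J. K. Beem, P. E. Ehrlich and K. L. Easley, *Global Lorentzian Geometry*, 2nd ed. (Dekker, 1996), Ch. 8.

[18] G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B281 (1987) 736.

[19] A. A. Tseytlin and C. Vafa, hep-th/9109048.

[20] A. Kelley, J. Differential Equations 3 (1967) 546.
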